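# Solitary edges in regular graphs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** An edge is *solitary* if it lies in exactly one perfect matching. Narayana, Mattiolo, Gohokar and Kothari proved that a 3-edge-connected $r$-graph of order at least four has at most six solitary edges, and at most four if $r\ge4$. They also classified the graphs with three or more. We give a one-page proof of their bounds from two classical theorems of Kotzig and König. The key observation is that deleting the perfect matching through a solitary edge of a regular graph leaves a bipartite graph. We then derive the whole classification from two short lemmas.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Throughout, $r\ge3$ and $n$ is the number of vertices. An *$r$-graph* is a connected $r$-regular graph in which at least $r$ edges leave every odd set of vertices.

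A perfect matching is *solitary* if it contains a solitary edge. The solitary edges of one solitary matching form a *solitary class*. The *pattern* of a graph lists the sizes of its solitary classes in nonincreasing order. These are the solitary classes and the solitude pattern of [8].

### The theorems

Theorems 1 and 2 are the main results of Narayana, Mattiolo, Gohokar and Kothari [8], who state them for $r$-graphs. We do not need the condition on odd sets.

**Theorem 1.** *Let $G$ be a 3-edge-connected $r$-regular graph with $n\ge4$.*

- (a) *If $G$ has a solitary edge, then $G$ is $r$-edge-colourable.*
- (b) *Every solitary class has at most two edges.*
- (c) *There are at most three solitary classes. If $r\ge4$ there are at most two, and none if $G$ is also simple.*

*In particular, $G$ has at most six solitary edges, and at most four if $r\ge4$.*

The classification involves the following graphs. A *capped ladder* consists of disjoint paths $x_1\dots x_m$ and $y_1\dots y_m$ with $m\ge1$, the *rungs* $x_iy_i$, and a *cap* vertex adjacent to $x_1$ and $y_1$. Its *free ends* are $x_m$ and $y_m$. Take two disjoint capped ladders, with caps $v,v'$ and free ends $x,y$ and $x',y'$.

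- Adding the edges $vv',xx',yy'$ gives a *staircase*.
- Adding instead two vertices $p,q$, the path $vpqv'$ and the edges $xx',yq,y'p$ gives a *3-staircase*.

In both cases the rungs and the added edges at the caps form a perfect matching. Replacing each of its edges by $t$ parallel edges gives the graph of *thickness $t$*. The same operation on a perfect matching of $K_4$ gives $K_4$ of thickness $t$.

The cubic staircases of orders 6 and 8 are the *prism* and the *bicorn* $R_8$. The cubic 3-staircases of orders 8 and 10 are $R_8$ and $N_{10}$.

The *tricorn* is obtained from $K_4$ by replacing three vertices by triangles; the fourth vertex is its *centre*. The family $\mathcal S$ has five members. Four arise from the tricorn by replacing 0, 1, 2 or 3 neighbours of the centre by triangles. The fifth, $W$, consists of triangles $a_1a_2a_3$ and $b_1b_2b_3$, paths $a_1pp'b_1$, $a_2qsq'b_2$, $a_3s'b_3$, and edges $pq,ss',p'q'$.

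**Theorem 2.** *Let $G$ be as in Theorem 1.*

- (a) *$G$ has two solitary classes of size two if and only if it is $K_4$ or a staircase, of thickness $r-2$. The pattern is $(2,2,2)$ for the cubic graphs $K_4$ and the prism, $(2,2,1)$ for $R_8$, and $(2,2)$ otherwise.*
- (b) *$G$ has solitary classes of both sizes if and only if it is a 3-staircase of thickness $r-2$. The pattern is $(2,2,1)$ for $R_8$, $(2,1,1)$ for $N_{10}$, and $(2,1)$ otherwise.*
- (c) *$G$ has pattern $(1,1,1)$ if and only if $G\in\mathcal S$.*

By Theorem 1, this covers every such graph with at least three solitary edges.

### Previous proofs

Esperet, Král', Škoda and Škrekovski [1] showed that a 3-connected cubic graph with a solitary edge arises from $K_4$ by repeatedly replacing vertices by triangles; see also Wu, Ye and Zhang [11]. From this, Goedgebeur, Mattiolo, Mazzuoccolo, Renders and Wolf [2] obtained the bound of six and the classification for $r=3$, enumerating the smallest cases by computer. Qian and Li [10] recently characterized the 3-connected cubic graphs with exactly two solitary edges.

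For general $r$, the only proof I know is that of [8]. Its proof of Theorem 1 uses the theorems of Kotzig and Tutte, an induction through contractions of odd cuts, and the dependence order of a matching covered graph. Part (b) is deduced from a theorem of Lucchesi and Murty [7] on minimal classes in that order. Its proof of Theorem 2 also uses the Edmonds–Lovász–Pulleyblank characterization of bricks, a lemma of Lovász on bricks, and a theory of distances between solitary edges. A separate structural argument then treats each of the three parts.

### What is new

The contribution is the proofs.

- **Theorem 1** (Section 2). A count of leaves shows that $G-M$ is bipartite for every solitary matching $M$. All three parts follow directly from the resulting structure. The Lucchesi–Murty theorem, Tutte's theorem, cut contractions and the theory of matching covered graphs are not used.
- **Theorem 2** (Sections 3 and 4). A graph with two solitary classes is encoded by a tree, and a single criterion reads off all its solitary edges. No bricks, distance estimates or computations are needed.

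Several ideas are borrowed. Applying Kotzig's theorem to $G-u-v$, and counting the single sides of a triangle that spans $r$ edges, come from [8]. Iterating Kotzig's theorem is standard for graphs with a unique perfect matching. Triangle contraction is used in [1, 2, 8, 11]. Related encodings of cubic graphs appear in [2] (by words) and [3] (by trees).

We quote only two results.

**Kotzig's theorem** ([5]; see [6], or [9] for a short proof). *If a nonempty graph has exactly one perfect matching, then some edge of that matching is a bridge.*

**König's theorem** [4]. *Every $k$-regular bipartite graph is $k$-edge-colourable.*

## 2. Proof of Theorem 1

We may assume that $G$ has a solitary edge $e=uv$. Let $M$ be the perfect matching containing it, and let $H=G-M$. This is an $(r-1)$-regular spanning subgraph.

Suppose that $S\subseteq V(G)\setminus\{u,v\}$ is a nonempty union of edges of $M$. Then $G[S]$ has only one perfect matching, because $e$ is solitary. By Kotzig's theorem, $S$ *splits* into two parts $D(x)\ni x$ and $D(y)\ni y$ such that the only edge of $G$ between them is an edge $xy\in M$.

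Split $V(G)\setminus\{u,v\}$ in this way. The sets $D(x)-x$ and $D(y)-y$ are again unions of edges of $M$. Split those that are nonempty, and continue. Every vertex $w\ne u,v$ receives a set $D(w)$.

Call $w$ a *leaf* if $D(w)=\{w\}$. Otherwise $D(w)-w$ was split into $D(w')$ and $D(w'')$, and we call $w',w''$ the *children* of $w$. The vertices $x,y$ of the first split count as children of both $u$ and $v$. Let $B$ be the set of leaves, and let $A$ consist of all other vertices, including $u$ and $v$.

**(1)** *Each $D(w)$ has one more vertex in $B$ than in $A$. Hence $|A|=|B|$.*

This is immediate by induction on $|D(w)|$.

**(2)** *Every edge of $H$ joins a vertex of $A$ to one of its descendants in $B$. In particular, $H$ is bipartite, with $u$ and $v$ on the same side.*

No edge of $H$ joins the two parts of a split. So every edge of $H$ joins $u$ to $v$, or joins a vertex to one of its descendants. Thus none has both ends in $B$. Since $|B|=n/2$, the edges of $H$ meeting $B$ number $(r-1)n/2$, and so they are all the edges of $H$.

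**(3)** *If $x$ is a child of $a$, then $H$ has an edge from $a$ to $D(x)$. Hence, by induction, every $H[D(w)]$ is connected, and so is $H$.*

Let $y$ be the other child of $a$. By (1) and (2), exactly $r-1$ edges of $H$ leave $D(y)$. If $H$ has no edge from $a$ to $D(x)$, these are precisely the edges of $H$ at $a$. Then only two edges of $G$ leave $D(y)\cup\{a\}$, namely $xy$ and the edge of $M$ at $a$. This contradicts 3-edge-connectivity.

**Proof of (a).** By (2) and König's theorem, $H$ is $(r-1)$-edge-colourable. Give $M$ the last colour.

**Proof of (b).** Since $H$ is connected, its bipartition is unique. By (2), applied to each solitary edge of $M$ in turn, each such edge lies within one side. If there are three, two lie in the same side. We may take these to be $e$ and $pq$, so $p,q\in A$. The sets $D(p)$ and $D(q)$ are disjoint, being the parts of one split.

Now start the construction from $pq$ instead. Its first split divides $V(G)\setminus\{p,q\}$ into parts $X$ and $Y$ joined by a single edge $f$. By (3) for $pq$, the vertex $p$ has $H$-neighbours in both $X$ and $Y$. By (2) for $e$, these neighbours lie in $D(p)-p$.

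The set $D(p)-p$ induces a connected subgraph of $G-p-q$, by (3) and because the children of $p$ are adjacent. It therefore contains both ends of $f$. The same holds for $D(q)-q$, a contradiction.

**Proof of (c).** Choose $a\in A$ with the fewest descendants, so that its children $x,y$ are leaves. Exactly one edge joins $x$ and $y$. By (2) and (3), the $r-1$ edges of $H$ at $a$ go to $x$ and $y$, at least one to each. So $\Delta=\{a,x,y\}$ is a triangle spanning exactly $r$ edges. If $r\ge4$, one of its sides is multiple, and $G$ is not simple.

Let $N$ be any solitary matching. By (2), $G-N$ is bipartite, so some side of $\Delta$ is a single edge belonging to $N$. Also, $N$ is a colour class of the colouring in (a), namely the class containing a solitary edge of $N$. Distinct solitary matchings are therefore disjoint. Their number is at most the number of single sides of $\Delta$. This is at most three, and at most two if $r\ge4$. ∎

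## 3. Graphs with two solitary classes

A *scheme* is a tree $T$ whose vertices have degree four (*nodes*) or one (*tips*), together with a colouring described next. Call the edges of $T$ *links*, and call a pair of links meeting at a node a *turn*. At each node, the three pairs of complementary turns receive the three colours 1, 2, 3. Thus a link at a node forms a turn of colour $c$ with exactly one other link there, its *$c$-partner*.

Define a graph $G(T)$ on the tips. Join two tips by an edge of colour $c$ if every turn of the path between them has colour $c$. We say that this edge *runs through* the links of the path. Following $c$-partners in both directions shows that exactly one edge of each colour runs through each link. So $G(T)$ is cubic, and its colour classes are perfect matchings.

The scheme with no nodes gives three parallel edges. Making a tip into a node replaces the corresponding vertex by a triangle. Each side of that triangle has the colour of the edge leaving the opposite vertex.

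Let $G_r(T)$ be obtained from $G(T)$ by replacing each edge of colour 3 by $r-2$ parallel edges.

**Lemma 3.** *Let $G$ be a 3-edge-connected $r$-regular graph with distinct solitary matchings $M_1,M_2$. Then $G=G_r(T)$ for some scheme $T$, with $M_1,M_2$ as the colour classes 1 and 2.*

*Proof.* Use induction on $n$, the case $n=2$ being clear. For $n\ge4$, take the triangle $\Delta$ from the proof of Theorem 1(c). By that proof, we can name its vertices $w_1,w_2,w_3$ so that $w_2w_3$ is a single edge in $M_1$ and $w_1w_3$ is a single edge in $M_2$. Then $w_1w_2$ has multiplicity $r-2$. The edges leaving $\Delta$ are one edge of $M_1$ at $w_1$, one edge of $M_2$ at $w_2$, and $r-2$ other edges at $w_3$.

Contract $\Delta$ to a vertex. The resulting graph $G'$ is $r$-regular and 3-edge-connected, and $M_1,M_2$ restrict to distinct perfect matchings of it. Every perfect matching of $G'$ extends to $G$ by adding an edge of $\Delta$. So a solitary edge of $M_i$ that survives the contraction is solitary in $G'$. If instead the side opposite $w_i$ is solitary in $G$, then the edge leaving $\Delta$ at $w_i$ is solitary in $G'$.

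Both restrictions are thus solitary matchings. Apply induction to $G'$, and make the tip corresponding to $\Delta$ into a node. ∎

The *core* of $T$ is the subtree formed by its nodes. A node *carries* an edge of $G(T)$ if it is adjacent in $T$ to both ends of that edge.

**Lemma 4.** *Let $T$ have at least one node. An edge $e$ of colour $c$ is solitary in $G(T)$ if and only if it is carried by a node $t$ and no path in the core starting at $t$ has a turn of colour $c$.*

*Proof. Necessity.* For each link $\ell$ of the core we construct a perfect matching $M_\ell$. Each of the six links $k$ adjacent to $\ell$ forms a turn with $\ell$, say of colour $c(k)$. At every tip beyond $k$, as seen from $\ell$, choose the edge of colour $c(k)$.

These choices agree at the two ends of a chosen edge. Indeed, the edge either stays beyond $k$, or runs through $k$, then $\ell$, then a link $k'$ with $c(k')=c(k)$. The resulting matching $M_\ell$ contains all three edges running through $\ell$. It is not a colour class, so none of its edges is solitary.

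A solitary edge $e$ therefore runs through no link of the core, and so is carried by a node $t$. If a core path from $t$ turned from $k$ to $\ell$ with colour $c$, we would have $e\in M_\ell$.

*Sufficiency.* Let $N$ be a perfect matching containing $e$. Call a link *clean* if no edge of $N$ with a colour other than $c$ runs through it. We make two observations.

- (i) The edge of colour $c$ through a clean link belongs to $N$. This is because each side of a link has an odd number of tips, so some edge of $N$ runs through it.
- (ii) If both links of a turn of colour $c$ are clean, so are the other two links at that node. This is because an edge of another colour through one of the latter also runs through one of the former.

The two links of $e$ are clean, so all links at $t$ are clean by (ii). Move outwards from $t$, and suppose that a node $z$ is reached through a clean link $k$. By hypothesis, the $c$-partner $\ell$ of $k$ at $z$ leads to a tip. By (i), $N$ covers that tip with the edge of colour $c$ through $k$. So $\ell$ is clean, and by (ii) so are all links at $z$.

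Hence every link is clean, and $N$ is the colour class $c$. ∎

Write $s_c$ for the number of solitary edges of colour $c$ in $G(T)$. The pattern of $G(T)$ consists of the nonzero numbers among $s_1,s_2,s_3$.

For $r\ge4$, the pattern of $G_r(T)$ is obtained by discarding $s_3$. Indeed, its perfect matchings come from those of $G(T)$ by choosing copies of the edges of colour 3. This does not affect solitude in colours 1 and 2. No copy of an edge of colour 3 is solitary, since that colour class has a second edge with at least two copies.

## 4. Proof of Theorem 2

A scheme with one node gives $K_4$, with $s_1=s_2=s_3=2$. For schemes with at least two nodes, Lemma 4 has three consequences.

**(A)** *Suppose that the core is a path. Let $\omega$ be the word formed by the colours of its turns, one letter for each interior node. Then $s_c$ is $2$, $1$ or $0$ according as $c$ occurs in $\omega$ zero times, once, or more often.*

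Each end node carries one edge of each colour. Each interior node carries just one edge, whose colour is the letter of that node. An edge of colour $c$ carried by $t$ is solitary exactly when no node other than $t$ has the letter $c$.

**(B)** *Suppose that $z$ has degree at least three in the core, and that $t$ carries a solitary edge of colour $c$. Then $z$ is adjacent to exactly one tip. The link from $z$ towards $t$ is the $c$-partner of the link to that tip.*

The node $z$ is adjacent to at most one tip, so $t\ne z$. By Lemma 4, the $c$-partner of the link from $z$ towards $t$ leads to a tip.

**(C)** *If $s_c\ge2$ for some $c$, then the core is a path.*

Let $t,t'$ carry distinct solitary edges $e,e'$ of colour $c$. These edges are disjoint and $T$ has more than one node, so $t\ne t'$. By Lemma 4 for $e'$, the $c$-partner at $t$ of the link towards $t'$ leads to a tip. This tip is not an end of $e$, since the two links of $e$ are $c$-partners of each other. So $t$ has degree one in the core, and likewise $t'$. By (B), no node between $t$ and $t'$ has degree at least three in the core. This proves (C).

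### Parts (a) and (b)

Suppose that $G$ has a solitary class of size two and a second solitary class. By Lemma 3, $G=G_r(T)$, where $s_1=2$ and $s_2$ is the size of the second class. If $T$ has one node, then $G$ is $K_4$ of thickness $r-2$. Otherwise, by (C) and (A), the core is a path and
$$
\omega=3^j\quad\text{if }s_2=2,\qquad\qquad \omega=3^i\,2\,3^j\quad\text{if }s_2=1,
$$
where $i,j\ge0$ and exponents denote repetition. Conversely, these words give these values of $s_1$ and $s_2$.

To identify the graphs, consider the nodes on one side of a core link $k$, and suppose that all their letters are 3. The tips on that side induce a capped ladder:

- The edge of colour 3 through $k$ ends at the cap.
- The two remaining tips at each node form a rung of colour 3.
- Consecutive rungs are joined by disjoint edges of colours 1 and 2.
- The edges of colours 1 and 2 through $k$ end at the free ends.

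If $\omega=3^j$, any core link separates two such ladders, and the three edges through it complete a staircase.

If $\omega=3^i\,2\,3^j$, the node with letter 2 separates two such ladders. With its tips suitably named $p,q$, the six turns at this node give the path $vpqv'$ in colours $3,2,3$, the edge $xx'$ in colour 2, and the edges $yq,y'p$ in colour 1. This is a 3-staircase.

All staircases and 3-staircases arise in this way, and colour 3 is the thickened matching. This proves both equivalences.

A third solitary class requires $r=3$. By (A), it then occurs exactly for $K_4$ and for the words with at most one letter 3:

| $\omega$ | graph | $(s_1,s_2,s_3)$ |
|---|---|---|
| empty | prism | $(2,2,2)$ |
| $3$ | $R_8$ | $(2,2,1)$ |
| $2$ | $R_8$ | $(2,1,2)$ |
| $23$ or $32$ | $N_{10}$ | $(2,1,1)$ |

### Part (c)

By Theorem 1 and Lemma 3, a graph with pattern $(1,1,1)$ is cubic and of the form $G(T)$. So we must find the schemes with $s_1=s_2=s_3=1$. If the core is a path, (A) shows that this happens exactly when $\omega$ is a permutation of $123$. The graph is then $W$, and the interior nodes carry $pq$, $ss'$ and $p'q'$.

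Otherwise, let $z$ have degree at least three in the core, and let $t_c$ carry the solitary edge of colour $c$. By (B), deleting $z$ from the core leaves three branches $B_1,B_2,B_3$, with $t_c\in B_c$. The link from $z$ into $B_c$ is the $c$-partner of the link to the tip at $z$.

A core path from $z$ into $B_c$ extends backwards to $t_d$ for each $d\ne c$. By Lemma 4, all its turns have colour $c$. Since $c$-partners are unique, $z$ and $B_c$ together form a path starting at $z$. By Lemma 4 again, this path can have a turn only at $t_c$. So $B_c$ has one or two nodes.

If each branch has one node, $G(T)$ is the tricorn, and its centre is the tip at $z$. A second node in $B_c$ replaces by a triangle the neighbour of the centre along colour $c$. We obtain exactly the four remaining members of $\mathcal S$.

Conversely, in each of these four schemes the neighbour of $z$ in $B_c$ carries an edge of colour $c$. No core path starting there has a turn of colour $c$, so $s_c\ge1$. By (C), $s_c=1$. ∎

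## 5. Two further consequences

**Cubic graphs with pattern $(2)$.** For $r=3$, the contraction in Lemma 3 needs only one solitary matching, because $\Delta$ then has three single sides. So every 3-edge-connected cubic graph with a solitary edge is some $G(T)$. By (A) and (C), its pattern is $(2)$ exactly when the core is a path and $\omega$ uses precisely two letters, each at least twice. This class is described recursively in [8].

**The bound $n/2$.** It is also proved in [8] that an $r$-graph with $n\ge4$ and more than $n/2$ solitary edges is $R_8$, or is $K_4$ or the prism of thickness $r-2$. To recover this, note that such a graph has two solitary matchings $M_1,M_2$. Our proof of Theorem 1(a) did not use connectivity, so they are classes of an $r$-edge-colouring. Let $M_3$ be a third class.

As observed in [8], any two of these three classes form a Hamilton cycle. Otherwise, switching along a cycle that avoids a solitary edge would put that edge in a second perfect matching. Every cut with two nonempty sides thus has at least $(2+2+2)/2=3$ edges. The claim now follows from the list in Theorem 2.
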